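\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Threshold of Muller's Ratchet in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We consider an asexual population on $\Z$ in which neighbors compete and deleterious mutations arrive at rate $U$, each multiplying the fitness by $e^{-s}$. Otwinowski and Krug predicted that such a population degrades at a positive speed, although it is infinite, once $U$ exceeds a threshold of order $s^2$. We prove this for Moran dynamics. For $U\le c s^2$ the mutation-free class survives and the ratchet has zero speed. For $Cs^2\le U\le 1$ the load grows linearly, even in the presence of sufficiently rare beneficial mutations. The main difficulty is that the advantage of the fittest class over its neighbors is not of order $s$. We deal with it by showing, scale by scale, that this class retreats from the farthest point it has reached, whatever its surroundings.

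\tableofcontents

\section{Introduction}

{\bf The model.} Each site $x\in\Z$ carries one individual, with an integer \emph{load} $h_t(x)$ and fitness $e^{-sh_t(x)}$. The parameters are a selection coefficient $s>0$ and two mutation rates $U>0$ and $U_b\ge0$. Put
$$w(j)=\frac1{1+e^{-sj}}.$$
The population evolves as follows.
\begin{itemize}
\item Each edge rings at rate $1$. One of its two individuals is then chosen with probability proportional to fitness, and the other is replaced by a copy of it. Thus load $i$ beats load $j$ with probability $w(j-i)$.
\item Each load increases by $1$ at rate $U$ (a deleterious mutation).
\item Each load decreases by $1$ at rate $U_b$ (a beneficial mutation).
\end{itemize}
The rates are bounded, so the usual construction from Poisson clocks and uniform marks defines the process and its genealogy for any initial loads. Unless stated otherwise, $h_0\equiv0$.

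\bigskip

{\bf Motivations.} When $U_b=0$, a population that loses its least loaded class can never recover it. The resulting decline is Muller's ratchet \cite{M64}. In a well-mixed population it is a finite size effect: an infinite population reaches an equilibrium with a positive fraction of mutation-free individuals, for all $U$ and $s$ \cite{H78}. See \cite{EPW09} for the finite case.

Otwinowski and Krug \cite{OK14} found a different picture in a linear habitat. From simulations and a scaling argument, they predicted that the ratchet keeps a positive speed in infinite volume when $U/s^2$ is large, and stops when $U/s^2$ is small. The scale $s^2$ also appears in the work of Lavrentovich, Korolev and Nelson \cite{LKN13} on the frontiers of microbial colonies. Park, Klatt and Krug \cite{PKK18} gave further numerical support, and conjectured that rare beneficial mutations cannot stop a moving ratchet.

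The closest rigorous result concerns a model with only two classes. If all mutants had the same fitness $e^{-s}$, the mutation-free sites would form a contact process with fast voting. Durrett, Liggett and Zhang \cite{DLZ14} proved that the threshold of that process is, in our notation, of order $s^2$. The fittest class is similarly autonomous under the tournament selection of \cite{GSW22}. A different spatial ratchet, with many individuals per site, was introduced in \cite{FE20}; its construction and a law of large numbers are given in \cite{MOP26a,MOP26b}. For the model above we know of no extinction result beyond the branching process bound, which requires $U$ of order one.

\bigskip

{\bf Scaling of the parameters.} A boundary between loads $0$ and $1$ is a random walk with drift about $s/2$. During the time $1/U$ that a lineage needs to mutate, it drifts by about $s/U$ and diffuses by about $1/\sqrt U$. This suggests that selection is ineffective when $U\gg s^2$.

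However, a boundary between loads $0$ and $j$ has drift $\tanh(sj/2)$, and large values of $j$ become common precisely when the ratchet turns. A few surviving mutation-free individuals can then invade their surroundings at a speed of order one. Heavier loads elsewhere help the fittest class, so comparison with the two-class model can prove survival but not extinction.

\bigskip

{\bf Main results.} Our main theorem shows that these invasions do not change the order of the threshold.

\begin{teo}\label{moving}
There is an absolute constant $C_0$ with the following property. If $C_0s^2\le U\le1$, then there are $U_b^*,V,\gamma,C_1\in(0,\infty)$, depending on $s$ and $U$, such that for all $U_b\in[0,U_b^*]$ and $t\ge0$,
$$\P\big(h_t(0)\le Vt\big)\le C_1e^{-\gamma t}\qquad\text{and}\qquad \E\, h_t(0)\ge Vt-C_1 .$$
\end{teo}

The complementary statement follows quickly from \cite{DLZ14}.

\begin{teo}\label{halted}
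There is an absolute constant $c_0>0$ such that, if $s\le1$, $U\le c_0s^2$ and $U_b=0$, then
$$\inf_{t\ge0}\P\big(h_t(0)=0\big)>0\qquad\text{and}\qquad \lim_{t\to\infty}\frac1t\,\E\, h_t(0)=0 .$$
\end{teo}

\begin{rmk}
For small $s$, the two theorems place both the extinction of the fittest class and the onset of a positive speed between $c_0s^2$ and $C_0s^2$. We do not prove that there is a single critical point in this window. The simulations in \cite{OK14,PKK18} use discrete generations, whereas we use the continuous time version of their pairwise rule.
\end{rmk}

{\bf Outline.} Section \ref{wake} shows that the territory once occupied by the fittest class stays lightly loaded for a while, however fast it was conquered. The class can therefore move only slowly inside it. Section \ref{sec:halted} proves Theorem \ref{halted}. Section \ref{sec:moving} proves Theorem \ref{moving}: a change of measure shows that the fittest class soon falls behind its own record position, and an induction on scales turns this retreat into extinction. Girsanov's theorem is used in a related spirit in \cite{MMR21}, to compare a noisy reaction-diffusion front with a neutral one.

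\section{The Wake of the Fittest Class}\label{wake}

In this section $U_b=0$ and $s^2\le U\le1$. The letters $C,c$ denote positive absolute constants, and ``$T$ large'' means larger than an absolute constant. Every statement has a mirror image, obtained by exchanging left and right, which we use freely.

\subsection{Rescaling and Notation}\label{notation}

Set
$$\eps=\sqrt U\le1,\qquad \beta=s/\eps\le1,$$
and multiply space by $\eps$ and time by $\eps^2$. The sites now form $\eps\Z$, edges ring at rate $\eps^{-2}$, and mutations have rate $1$. If two competing loads differ by $j\ge0$, the smaller one wins with probability $(1+\eps v(j))/2$, where
$$v(j)=\eps^{-1}\tanh(\beta\eps j/2)\le \beta j/2 .$$

Write $\la\kappa,f\ra=\eps\sum_z\kappa(z)f(z)$ and $\Delta\kappa(z)=\eps^{-2}(\kappa(z+\eps)+\kappa(z-\eps)-2\kappa(z))$. For an edge $e$, let $\kappa(e)$ be the average of $\kappa$ over its endpoints, $|\nabla_ef|$ the absolute difference of $f$ across it, and $v(e)=v(|\nabla_eh|)$.

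Let $\kappa\ge0$ be a weight and $\psi$ a non-decreasing function. An edge $e=\{y,z\}$ with $h(y)\le h(z)$ contributes
$$\Big(\frac{\kappa(y)-\kappa(z)}{2\eps}-\kappa(e)v(e)\Big)|\nabla_e\psi(h)|$$
to the drift of $\la\kappa,\psi(h)\ra$. Summing by parts, the generator $\cL$ satisfies
\begin{equation}\label{gen}
\cL\la\kappa,\psi(h)\ra=\la\tfrac12\Delta\kappa,\psi(h)\ra+\la\kappa,\psi(h+1)-\psi(h)\ra-\sum_e\kappa(e)v(e)|\nabla_e\psi(h)| .
\end{equation}
Our basic weights are $\kappa_{a,N}(z)=1/\cosh((z-a)/N)$ with $N\ge2$. They satisfy
$$|\Delta\kappa_{a,N}|\le\tfrac12\kappa_{a,N},\qquad \la\kappa_{a,N},1\ra\le4N,\qquad e^{-|z-a|/N}\le\kappa_{a,N}(z)\le2e^{-|z-a|/N}.$$

Two elementary facts will be used repeatedly. First, let $m$ be the martingale part of a walk with steps $\pm\eps$ and total jump rate at most $\eps^{-2}$. Then $e^{\pm m_t-t}$ are supermartingales, so
\begin{equation}\label{mart}
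\P\Big(\sup_{u\le t}|m_u|\ge a\Big)\le2e^{t-a}.
\end{equation}
Second, $\Phi_b(y)=y-y^2/(2b)$ satisfies $0\le\Phi_b'\le1$ on $[0,b]$, and
\begin{equation}\label{phi}
\Phi_b(y')-\Phi_b(y)=\Phi_b'(y)(y'-y)-\frac{(y'-y)^2}{2b}.
\end{equation}

\bigskip

{\bf Seeds and records.} A \emph{seed} is a finite interval $A$ of sites with load $0$, in an initial configuration whose other loads are \emph{arbitrary} non-negative integers. The descendants of $A$ form its \emph{family}. Until it dies out, the family is an interval $F_t=[l_t,r_t]$, whose endpoints we call the \emph{walls}.

For $k\ge0$, let $S^k_t$ be the set of family members with load at most $k$. Put
$$\lambda^k_t=\min S^k_t,\qquad \rho^k_t=\max S^k_t,\qquad \bar\lambda^k_t=\min_{u\le t}\lambda^k_u,\qquad \bar\rho^k_t=\max_{u\le t}\rho^k_u ,$$
with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. We call $\bar\lambda^k$ and $\bar\rho^k$ the \emph{records}, and omit the superscript when $k=0$.

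Members of $S^0_t$ are \emph{pure}, and $\eta_t$ is the indicator of this set. A \emph{boundary} is an edge with exactly one pure endpoint. Its position is that of the pure endpoint. Its load is that of the other endpoint, toward which it is said to \emph{face}. Let $n_t(a,N)$ be the number of boundaries within distance $N$ of $a$. The computation leading to (\ref{gen}) also gives
\begin{equation}\label{genpure}
\cL\la\kappa,\eta_t\ra=\la\tfrac12\Delta\kappa-\kappa,\eta_t\ra+g_t(\kappa),\qquad g_t(\kappa)=\sum_{\text{boundaries }e}\kappa(e)v(e).
\end{equation}
The term $g_t(\kappa)\ge0$ is the gain of the pure class due to selection.

\subsection{The Number of Boundaries}

\begin{lem}\label{count}
Let $\sigma$ be a finite stopping time and $(a_u)_{u\ge\sigma}$ an adapted non-decreasing jump process. Suppose that $\rho_{u-}\le a_{u-}$ whenever $a$ jumps at time $u$. Then for $N\ge2$ and $t\ge1$,
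$$\E\Big[\int_\sigma^{\sigma+t}n_u(a_u,N)\,du\ \Big|\ \cF_\sigma\Big]\le CN^2t .$$
\end{lem}

\begin{proof}
Let $G_u$ be the set of non-pure sites between $\lambda_u$ and $\rho_u$. Put $\kappa=\kappa_{a_u,N}$, $b=4N$ and $H_u=\la\kappa,1_{G_u}\ra\in[0,b]$. A jump of $a$ lowers $\kappa$ on $G_u$, so it cannot increase $H$. Neither can a competition at one of the two outermost boundaries. Mutations contribute at most $\la\kappa,1\ra\le b$ to the drift of $H$.

Every other boundary has a pure endpoint $y$ and an endpoint $z\in G_u$. At rate at least $\eps^{-2}/2$ it lowers $H$ by $\eps\kappa(z)$. At rate at most $\eps^{-2}/2$ it raises $H$ by at most $\eps\kappa(y)$. The sum of $(\kappa(y)-\kappa(z))/(2\eps)$ over these boundaries is $\la\frac12\Delta\kappa,1_{G_u}\ra\le b$. Moreover $\kappa(z)\ge c$ if the boundary is within $N$ of $a_u$.

By (\ref{phi}), the drift of $\Phi_b(H_u)$ is therefore at most $2b-c\,(n_u(a_u,N)-2)/b$. Since $0\le\Phi_b(H)\le b$, integration gives the result.
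\end{proof}

\subsection{Heavy Boundaries Behind a Record}

Fix $k\ge0$, $K\ge1$, $N\ge2$ and a stopping time $\sigma\le\infty$, and let $a_t=\bar\rho^k_{t\wedge\sigma}$. Call a boundary \emph{heavy} if its load is at least $k+K+1$. Call it \emph{sheltered} if it faces right and is at distance at least $K+2$ from $\bar\rho^k_t$, or faces left and is at distance at least $K+2$ from $\bar\lambda^k_t$. Define
$$D_t=\int_0^t\sum_e v(e)\,du,$$
where the sum is over the heavy sheltered boundaries within distance $5N$ of $a_u$.

\begin{lem}\label{heavy}
For all $t\ge0$, $\ \E D_t\le CNe^{Ct-K}$.
\end{lem}

\begin{proof}
Let $\chi(u)=\min\{1,e^{-K}(e^u-1)_+\}$, which vanishes for $u\le0$ and equals $1$ for $u\ge K+1$. Put $\psi(j)=\chi(j-k)$, so that
\begin{equation}\label{psi}
\psi(j+1)-\psi(j)\le(e-1)\big(\psi(j)+e^{-K}\big).
\end{equation}
With $\kappa=\kappa_{a_t,N}$, set
$$\kappa^+(z)=\kappa(z)\chi(\bar\rho^k_t-z),\qquad \kappa^-(z)=\kappa(z)\chi(z-\bar\lambda^k_t).$$
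Let $\omega_t$ equal $\kappa$ on the hull $[\lambda^k_t,\rho^k_t]$, $\kappa^+$ to its right, and $\kappa^-$ to its left. Define $Y_t=\la\omega_t,\psi(h_t)\ra$, with $Y_t=0$ once $S^k_t$ is empty. Note that $Y_0=0$.

We claim that each transition changes $Y$ by at most the amount computed with a frozen weight. This weight is $\omega$ for a mutation, $\kappa$ for an edge in the hull, $\kappa^+$ for an edge in $[\rho^k,\infty)$, and $\kappa^-$ for an edge in $(-\infty,\lambda^k]$. There are three things to check.
\begin{itemize}
\item If the hull shrinks, weights go down, because $\kappa^\pm\le\kappa$. If the site $\rho^k$ is lost to its right neighbor, its new weight is $\kappa^+$. The left end is similar.
\item If the hull grows, the new site has $\psi=0$.
\item If a record moves, the weight outside the hull on that side is zero both before and after. If $a_t$ moves with it, then $\kappa$ decreases at every site that contributes to $Y$.
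\end{itemize}
This proves the claim. Since $\psi(h)$ vanishes at $\lambda^k$ and at $\rho^k$, the summation by parts in (\ref{gen}) can be done separately in the three regions, with no boundary terms.

It remains to bound $\Delta\kappa^\pm$. The function $\kappa^+$ is the minimum of $\kappa$ and $e^{-K}\kappa(z)(e^{\bar\rho^k-z}-1)_+$. At each site, the Laplacian of a minimum is at most that of a function attaining it. Hence
$$\Delta\kappa^+(z)\le C\kappa^+(z)+Ce^{-K}\big(\kappa(z)+\eps^{-1}1_{\{z=\bar\rho^k\}}\big),$$
and similarly for $\kappa^-$. Together with (\ref{psi}), this bounds the drift of $Y$ by $CY+CNe^{-K}$ minus the selection terms of (\ref{gen}). These terms are all non-negative. A boundary counted in $D$ has $|\nabla_e\psi(h)|=1$ and frozen weight $\kappa(e)\ge c$. Therefore
$$\E Y_t+c\,\E D_t\le\int_0^t\big(C\,\E Y_u+CNe^{-K}\big)du,$$
and Gronwall's inequality concludes the proof.
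\end{proof}

\subsection{A Speed Limit}

Choose a set of pure individuals at some stopping time, and let $\zeta_t$ be the position of its rightmost pure descendant. We call $\zeta$ a \emph{right front}; for example, $\rho$ is one. When the edge $e_t=\{\zeta_t,\zeta_t+\eps\}$ rings, $\zeta$ increases by $\eps$ with probability $(1+\eps v(e_t))/2$, and otherwise decreases by at least $\eps$. No other transition increases $\zeta$. Thus, for $u\le t$,
\begin{equation}\label{front}
\zeta_t-\zeta_u\le m_t-m_u+\int_u^tv(e_{u'})\,du',
\end{equation}
where $m$ is a martingale satisfying (\ref{mart}). Given $T$, call the front \emph{calm} if $|m|\le T^2$ up to time $7T$. This fails with probability at most $2e^{7T-T^2}$.

\begin{lem}\label{speed}
Let $T$ be large, and define $D$ with $K=T^2$ and $k\le T^2$. Suppose that $D_{7T}\le1$ and that $\zeta$ is calm. Consider a subinterval of $[0,7T]$ during which $\zeta_t$ stays within $5N$ of $a_t$ and at distance at least $K+2$ from $\bar\rho^k_t$. Then $\zeta$ advances by at most $T^4/10$ over this subinterval.
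\end{lem}

\begin{proof}
If $e_t$ is a heavy boundary, it is counted in $D$. Otherwise $v(e_t)\le\beta(2T^2+1)/2\le2T^2$. So (\ref{front}) bounds the advance by $2T^2+1+14T^3$.
\end{proof}

\section{The Halted Ratchet}\label{sec:halted}

In this section we use the original units and prove Theorem \ref{halted}. In the contact process with voting, a site flips from $0$ to $1$ at rate $(\alpha+\theta)n_1$ and from $1$ to $0$ at rate $1+\theta n_0$, where $n_i$ is its number of neighbors in state $i$. Let $\alpha_c(\theta)$ be the critical value for the existence of a non-trivial stationary law. On $\Z$, it is proved in \cite{DLZ14} that
\begin{equation}\label{dlz}
\limsup_{\theta\to\infty}\alpha_c(\theta)/\sqrt\theta<\infty .
\end{equation}

{\bf Proof of Theorem \ref{halted}.} An individual with load $0$ beats any mutant with probability at least $w(1)$. By the basic coupling \cite[Chapter III]{L85}, the process $1_{\{h_t=0\}}$ dominates the attractive process above, started from all ones and run at speed $U$, with
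$$\theta=\frac{w(-1)}U\in\Big[\frac1{4U},\frac1{2U}\Big],\qquad \alpha=\frac{\tanh(s/2)}U\ge\frac s{3U}.$$
If $c_0$ is small, then $\theta$ and $\alpha/\sqrt\theta$ are large. By (\ref{dlz}), the upper invariant law $\nu$ is then non-trivial. The law of $1_{\{h_t=0\}}$ dominates $\nu$ at all times, which proves the first assertion.

The law $\nu$ gives no mass to the empty configuration, since conditioning on being non-empty would otherwise give a larger invariant law. So the $\nu$-probability $\delta_n$ that $[-n,n]$ is empty tends to $0$.

Put $\mu(t)=\E h_t(0)$ and $d_t=|h_t(1)-h_t(0)|$. By translation invariance and the computation behind (\ref{gen}),
$$\mu'(t)=U-\E\big[d_t\tanh(sd_t/2)\big],\qquad \frac d{dt}\E h_t(0)^2\le U(2\mu(t)+1).$$
Hence $0\le\mu(t)\le Ut$, $\ \int_0^t\E d_u\,du\le Ut/\tanh(s/2)$, and $\E h_t(0)^2\le(Ut+1)^2$. If some site of $[-n,n]$ has load $0$, then $h(0)$ is at most the total variation of $h$ over $[-n,n]$. On the complementary event we use Cauchy--Schwarz. This gives
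$$\int_0^t\mu(u)\,du\le\frac{2nUt}{\tanh(s/2)}+t(Ut+1)\sqrt{\delta_n}.$$
As $n$ is arbitrary, the integral is $o(t^2)$. Since $\mu'\le U$, it is also at least $\mu(t)^2/(2U)$. Thus $\mu(t)=o(t)$. \hfill$\square$

\section{The Moving Ratchet}\label{sec:moving}

We now prove Theorem \ref{moving}, in five steps. Until Step 5 we keep the setting and the units of Section \ref{wake}. For a seed, define the \emph{retreat time}
$$\tau(M)=\inf\{t:\ \rho_t\le\bar\rho_t-M\}.$$
Extinction of the pure class counts as a retreat. Let
$$p(T)=\sup\ \P\big(\tau(T^4)>T\big),$$
where the supremum is over all seeds and all surrounding loads. Steps 1 to 3 prove the first of the next two propositions, and Step 4 proves the second.

\begin{prop}\label{base}
If $T$ is large and $\beta\le e^{-4T}$, then $p(T)\le T^{-30}$.
\end{prop}

\begin{prop}\label{induction}
If $T$ is large, $\beta\le1$ and $p(T)\le T^{-30}$, then $p(7T)\le(7T)^{-30}$.
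\end{prop}

In Steps 1 to 3 we fix a seed, a large $T$, and $\beta\le e^{-4T}$.

\subsection{Step 1: Decoupling the Walls}

The walls may move very fast, and we must exclude that they do so preferentially when they carry a pure individual. Let $\Q$ be the law obtained by one change in the rules: \emph{a family member competing with an outsider is treated as if its load were $0$.} Competitions inside the family are unchanged.

Under $\Q$, the walls and the outsiders evolve autonomously. We may drive the edges and mutations inside the family by an independent set of clocks. Conditionally on the paths of the walls, the loads in $F_t$ then form a Markov chain. Interior edges and mutations act as usual. At given times, an end individual is duplicated or deleted.

Condition on the walls, and fix $t\le T$ and $x\in F_t$. Let $(X_u)_{0\le u\le t}$ be an independent walk, run backward in time from $X_t=x$. It crosses each interior edge of $F_u$ at rate $\eps^{-2}/2$. When it reaches the time at which its site was added to the family, it moves to the parent site. Let $\eps q_u(y)$ be the probability that $X_u=y$.

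Apply (\ref{gen}) on $F_u$ with the weight $q_u$ and $\psi(j)=e^j$. The time derivative of $q$ cancels the Laplacian, taken with reflecting ends. The moves of the walls leave $\la q_u,e^{h_u}\ra$ unchanged. The mutation term is $(e-1)\la q_u,e^{h_u}\ra$. Writing $\E^*$ for expectation under $\Q$ given the walls, we obtain
\begin{equation}\label{dual}
\E^*e^{h_t(x)}\le e^{2T},\qquad \E^*\int_0^t\sum_{e\subset F_u}q_u(e)v(e)|\nabla_ee^{h_u}|\,du\le e^{2T}.
\end{equation}

\begin{lem}\label{tv}
On $\cF_T$, the total variation distance between $\P$ and $\Q$ is at most $e^{-2T}$.
\end{lem}

\begin{proof}
The two laws differ only in the outcomes of the competitions on the two edges leaving the family. If the family member has load $j$, the log-odds of such an outcome differ by $sj$. The relative entropy of the two outcomes is then at most $(sj)^2/8$, because the second derivative of $\log(1+e^y)$ is at most $1/4$.

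By the chain rule, the inequality $j^2\le e^j$, and (\ref{dual}) at the walls, the relative entropy of $\Q$ with respect to $\P$ is at most
$$2T\eps^{-2}\cdot s^2e^{2T}/8=\beta^2Te^{2T}/4 .$$
Pinsker's inequality gives the result.
\end{proof}

Let $\bar r_u=\max_{u'\le u}r_{u'}$ and $\bar l_u=\min_{u'\le u}l_{u'}$. Call the walls \emph{good} if
$$r_u\ge\bar r_u-T^2\quad\text{and}\quad l_u\le\bar l_u+T^2$$
for all $u\le T$ at which the family is alive. Under $\Q$ neither wall has an inward drift. By (\ref{mart}), the walls are good with $\Q$-probability at least $1-4e^{T-T^2/2}$.

\subsection{Step 2: Decay of the Pure Class Given the Walls}

\begin{lem}\label{point}
If the walls are good, $t\in[T/2,T]$ and $x\in F_t$, then $\E^*\eta_t(x)\le2e^{-T/2}$.
\end{lem}

\begin{proof}
Let $c_u$ be the point of $[\bar l_u,\bar r_u]$ nearest to $x$. We first confine $X$ to the tube $|X_u-c_u|\le2T^2$.

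The walk $X$ is a free symmetric walk together with inward corrections at the walls. By (\ref{mart}), the free walk oscillates by at most $T^2$, except with probability $2e^{T-T^2/2}$. A correction to the right, made at a time in $(u,t]$, leaves $X$ at the left wall. As the walls are good, this position is at most $\bar l_u+T^2\le c_u+T^2$. Hence $X_u\le\max\{x,c_u+T^2\}+T^2$. If $x\le c_u$, this gives $X_u\le c_u+2T^2$. If $x>c_u$, then $X_u\le\bar r_u=c_u$. The lower bound is symmetric.

Let $\eps\tilde q_u(y)$ be the probability that $X_u=y$ and that $X$ stays in the tube during $[u,t]$. Thus $\tilde q\le q$. Put $Z_u=\la\tilde q_u,\eta_u\ra\in[0,1]$, so that $Z_t=\eta_t(x)$. As in Step 1,
$$dZ_u=-Z_u\,du+\tilde g_u\,du+dR_u+d(\text{martingale}),\qquad \tilde g_u=\sum_e\tilde q_u(e)v(e),$$
where the sum is over the boundaries contained in $F_u$. The process $R$ accounts for the killing of $X$. It is non-decreasing, and its total increase is at most the probability of leaving the tube. Consequently
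\begin{equation}\label{duhamel}
\E^*\eta_t(x)\le e^{-t}+2e^{T-T^2/2}+\E^*\int_0^t\tilde g_u\,du .
\end{equation}
By (\ref{dual}), boundaries with load above $T^2$ contribute at most $e^{2T}/(e^{T^2}-1)$ to the last term.

For the other boundaries we use the quadratic variation $[Z]$. Since $d(Z^2)=2Z_-\,dZ+d[Z]$ and the drift of $Z$ is at least $-Z$, we have $\E^*[Z]_t\le1+2T$. At a boundary $e=\{y,z\}$ with load at most $T^2$, each side wins with probability at least $1/4$, because $sT^2\le1$. Such a boundary therefore increases $[Z]$ at mean rate at least
$$\tfrac14\big(\tilde q(y)^2+\tilde q(z)^2\big)\ge\tfrac12\tilde q(e)^2 .$$
Now use $v(e)\le\beta T^2$ and $\tilde q(e)\le\tilde q(e)^2+1$, and note that $\tilde q(e)=0$ unless $e$ meets the tube. These boundaries contribute at most
$$\beta T^2\Big(2(1+2T)+\E^*\int_0^tn_u(c_u,3T^2)\,du\Big).$$

The proof of Lemma \ref{count} applies unchanged under $\E^*$, since a move of a wall can only remove sites from $G_u$. The path $c_u$ is either constant or follows one of $\bar r_u,\bar l_u$ until it reaches $x$. So it satisfies the hypothesis of that lemma or of its mirror image. The last display is thus at most $C\beta T^7$, and (\ref{duhamel}) gives the result.
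\end{proof}

From here to the end of Step 3, all probabilities and expectations are restricted to the event that the family is alive at time $T/2$. Outside this event the retreat has already occurred.

\begin{cor}\label{nearwall}
Under $\P$, the following hold.
\begin{enumerate}
\item Except with probability $e^{-T}$, the walls are good and the loads at $l_{T/2}$ and $r_{T/2}$ at time $T/2$ are at most $T^2$.
\item For $a\in\{l_{T/2},r_{T/2}\}$ and $N\ge2$,
$$\E\int_{T/2}^Tg_t(\kappa_{a,N})\,dt\le CNTe^{-T/2}.$$
\end{enumerate}
\end{cor}

\begin{proof}
The first item follows from the bound on good walls, (\ref{dual}) and Lemma \ref{tv}. For the second, fix $z\in\eps\Z$ and $t\in[T/2,T]$. The point $a+z$ is determined by the walls, so Lemmas \ref{tv} and \ref{point} give $\P(\eta_t(a+z)=1)\le3e^{-T/2}$. Hence $\E\la\kappa_{a,N},\eta_t\ra\le12Ne^{-T/2}$. For any $\cF_{T/2}$-measurable center $a$, integrating (\ref{genpure}) gives
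\begin{equation}\label{balance}
\E\int_{T/2}^Tg_t(\kappa_{a,N})\,dt\le(1+T)\sup_{T/2\le t\le T}\E\la\kappa_{a,N},\eta_t\ra ,
\end{equation}
which completes the proof.
\end{proof}

\subsection{Step 3: Retreat at the First Scale}

Put
$$M=T^4,\qquad N=T^6,\qquad x=\bar\rho_{T/2},\qquad \kappa=\kappa_{x,M},\qquad \delta=e^{-T/4},$$
and let $\Gamma_t=\int_{T/2}^tg_u(\kappa)\,du$. The record $x$ is not determined by the walls, so Lemma \ref{point} does not apply around it. We show nevertheless that selection gives the pure class almost nothing there.

\begin{lem}\label{gain}
$\P(\Gamma_T\ge\delta)\le e^{-T/5}$.
\end{lem}

\begin{proof}
{\it Case 1: $x$ is within $3N$ of some $a\in\{l_{T/2},r_{T/2}\}$.} Then $\kappa\le\kappa_{x,N}\le e^3\kappa_{a,N}$. By Corollary \ref{nearwall}(2) and Markov's inequality, this case contributes at most $CT^7e^{-T/4}$.

\medskip

{\it Case 2: $x$ is farther than $3N$ from both walls.} Take $k=K=T^2$, and define $D$ with the stopping time
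$$\sigma=\inf\{t:\ \bar\rho^k_t\ge\bar\rho_t+3N\}.$$
Discarding an event of probability at most $2e^{-T}$, we may assume the conclusion of Corollary \ref{nearwall}(1), that $D_{7T}\le1$, and that $\rho$ is calm.

Since $x\in[\bar l_{T/2},\bar r_{T/2}]$ and the walls are good, we have $l_{T/2}+3N<x<r_{T/2}-3N$. Both walls belong to $S^k_{T/2}$. Hence
$$\bar\lambda^k_{T/2}<x-3N,\qquad \bar\rho^k_{T/2}>x+3N,$$
and in particular $\sigma\le T/2$. From time $\sigma$ on, the center $a_t$ is fixed at a point $a\in[\bar\rho_\sigma+3N,\bar\rho_\sigma+3N+1]$. By Lemma \ref{speed}, $\rho$ cannot cross $[\bar\rho_\sigma,\bar\rho_\sigma+N]$ between times $\sigma$ and $T$. So $x$ lies in this interval. It follows that, during $[T/2,T]$, every boundary within $N$ of $x$ is sheltered and lies within $5N$ of $a$.

We split $\Gamma_T$ into three parts.
\begin{itemize}
\item Heavy boundaries within $N$ of $x$ contribute at most $D_T$. Its mean is at most $CNe^{CT-T^2}$ by Lemma \ref{heavy}.
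\item The other boundaries within $N$ of $x$ have $v(e)\le2\beta T^2$. By Lemma \ref{count}, their mean contribution is at most $C\beta T^3N^2$.
\item On the remaining boundaries, $\kappa\le Ce^{-T^2/2}\kappa_{x,2M}$. By (\ref{balance}), their mean contribution is at most $Ce^{-T^2/2}MT$.
\end{itemize}
Each of these bounds is below $e^{-T}$, and Markov's inequality finishes the proof.
\end{proof}

{\bf Proof of Proposition \ref{base}.} Let $\vartheta=\inf\{t\ge T/2:\Gamma_t\ge\delta\}$ and $Z_t=\la\kappa,\eta_t\ra\in[0,4M]$. By (\ref{genpure}), $\cL Z\le-Z/2+g(\kappa)$. Stopping $e^{t/2}Z_t$ at $\vartheta\wedge(T-1)$ gives
$$\E[Z_{T-1};\ \vartheta>T-1]\le4Me^{-(T/2-1)/2}+\delta\le CM\delta .$$
A boundary within $M$ of $x$ makes $Z$ jump by at least $c\eps$ at rate at least $\eps^{-2}/2$. By (\ref{phi}), the drift of $\Phi_{4M}(Z_t)$ is thus at most $g_t(\kappa)-(c/M)1_{\{n_t(x,M)\ge1\}}$. Integrating from $T-1$ to $T\wedge\vartheta$, we get
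\begin{equation}\label{present}
\P\big(\vartheta>T,\ n_t(x,M)\ge1\text{ for all }t\in[T-1,T]\big)\le CM^2\delta .
\end{equation}

Suppose now that $\vartheta>T$, that $\rho$ is calm, and that $\tau(M)>T$. During $[T/2,T]$ the front $\rho$ cannot cross $[x,x+M]$. Indeed $\kappa\ge c$ there, so (\ref{front}) bounds its advance by $2T^2+C\delta$. Also $\rho_t>\bar\rho_t-M\ge x-M$. So $\rho_t$ is the position of a boundary within $M$ of $x$ throughout $[T-1,T]$, and the event in (\ref{present}) occurs. By Lemma \ref{gain},
$$\P(\tau(M)>T)\le e^{-T/5}+2e^{7T-T^2}+CT^8e^{-T/4}\le T^{-30}. $$
\hfill$\square$

\subsection{Step 4: From One Scale to the Next}

The idea is to cut the pure class near its records into short seeds, and to do this twice. The first time, the retreat of all the seeds detaches the class from its records. The second time, the speed limit leaves the seeds no room to retreat, so they must die.

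\medskip

{\bf Proof of Proposition \ref{induction}.} Fix a seed $A$; purity and records refer to $A$ unless we say otherwise. Put
$$M=T^4,\qquad N=2(7T)^4,\qquad n=T^{19}.$$
Divide $[0,6(T+1)]\subset[0,7T]$ into six \emph{rounds} of length $T+1$. In each round, wait for the first time at which
$$n_t(\bar\rho_t,N)+n_t(\bar\lambda_t,N)\le n .$$
If this takes more than one unit of time, the round fails. By Lemma \ref{count}, this has conditional probability at most $CN^2/n$ given the past.

Otherwise, at that time, the pure individuals within $N$ of a record form at most $n+4$ intervals. Cut them into at most $2n$ seeds of diameter at most $1$. Call the other pure individuals the \emph{bulk}. The round \emph{succeeds} if, within a further time $T$, each of these seeds reaches both its own retreat time $\tau(M)$ and the mirror image of that time. The definition of $p(T)$ allows arbitrary surroundings. So, by the strong Markov property, a round fails with conditional probability at most
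\begin{equation}\label{round}
CN^2/n+4n\,p(T)\le CT^{-11}.
\end{equation}

Define $D$ and its mirror image with $k=0$, $K=T^2$ and $\sigma=\infty$. Let $\Omega_0$ be the event that both are at most $1$ at time $7T$, and that the left and right fronts of all the seeds and bulks of the six rounds are calm. By Lemma \ref{heavy} and (\ref{mart}),
$$\P(\Omega_0^c)\le CNe^{CT-T^2}+Cne^{7T-T^2}\le e^{-T}.$$
We claim that, on $\Omega_0$, two consecutive successful rounds imply $\tau((7T)^4)\le7T$.

\medskip

{\it Distances persist.} Let $\zeta$ be one of the right fronts above, and suppose that $\bar\rho-\zeta\ge d$ at some time, where $M\le d\le N$. Then $\bar\rho-\zeta\ge d/2$ from then until time $7T$. Otherwise, consider the first time the distance is below $d/2$, and the last earlier time at which it was at least $d$. Lemma \ref{speed} applies in between. But $\bar\rho$ does not decrease, so $\zeta$ has advanced by at least $d/2-2>M/10$, a contradiction. The same holds for left fronts.

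\medskip

{\it The first round.} The right front of each seed is at some time at distance at least $M$ from its own record, and hence from $\bar\rho$. The right front of the bulk starts at distance at least $N$ from $\bar\rho$. The same is true on the left. Therefore, from the end of this round until time $7T$, every pure individual is at distance at least $M/2$ from both records. In particular, the records no longer move.

\medskip

{\it The second round.} Each new seed starts within $N$ of a record, and its fronts stay at distance at least $M/2$ from both records. Apply Lemma \ref{speed} to both fronts, with $D$ centered at the record near which the seed starts. Neither front gets farther than $M/10+1$ beyond its starting point. All pure descendants of the seed therefore stay in a fixed interval of length at most $M/5+3<M$. For such a seed, retreat by $M$ means that its pure descendants have died out.

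So at the end of the second round, all pure individuals descend from its bulk. They are at distance at least $N/2=(7T)^4$ from $\bar\rho$. This proves the claim.

\medskip

Finally, group the rounds into three consecutive pairs. By (\ref{round}),
$$\P\big(\tau((7T)^4)>7T\big)\le e^{-T}+(CT^{-11})^3\le(7T)^{-30}$$
for $T$ large. \hfill$\square$

\subsection{Step 5: Conclusion}

Fix $T_0$ large enough for both propositions, and let $C_0=e^{8T_0}$. Suppose that $C_0s^2\le U\le1$, so that $\beta\le e^{-4T_0}$. Then $p(T)\le T^{-30}$ for every $T=7^jT_0$, $j\ge0$. From now on $s$ and $U$ are fixed.

Consider a seed made of one site. Up to time $T$, the number of outward steps of its walls is dominated by a Poisson variable with mean $2T\eps^{-2}$. For $j$ large, the family therefore stays in an interval of length less than $T^4$, except with probability $T^{-30}$. In that case retreat means extinction. Hence
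\begin{equation}\label{extinct}
\P(\text{the site has a pure descendant at time }T)\le2T^{-30},
\end{equation}
whatever the non-negative loads elsewhere.

We return to the original units and allow beneficial mutations. Put $t_1=T/U$ and $L=\lceil4t_1\rceil$. Going backward in time from $(0,t_1)$, grow an interval by adding a site whenever an edge leaving the interval rings. The load $h_{t_1}(0)$ depends only on the clocks, marks and initial loads in the resulting space-time region. The two extents of the final interval are Poisson variables with mean $t_1$; let $J$ be the larger one. Let $B$ be the number of beneficial mutations in $[-J,J]\times[0,t_1]$. Given $J$, it is Poisson with mean $U_bt_1(2J+1)$. For any initial loads,
\begin{equation}\label{cone}
h_{t_1}(0)\ge\min_{|y|\le J}h_0(y)-B .
\end{equation}

Let $\Omega_1=\{J\le L,\ B=0\}$ and $h_*=\min_{|y|\le L}h_0(y)$. On $\Omega_1$, the load $h_{t_1}(0)$ is unchanged if we suppress beneficial mutations and reset all initial loads outside $[-L,L]$ to $h_*$. It is then at least $h_*$. Equality requires that some site of $[-L,L]$ with load $h_*$ has a descendant with load $h_*$ at time $t_1$. The dynamics depend only on differences of loads, so (\ref{extinct}) bounds the probability of this by $2(2L+1)T^{-30}$.

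Using (\ref{cone}) on $\Omega_1^c$, we obtain for every $\theta>0$ and every $h_0$,
\begin{equation}\label{contract}
\E\, e^{-\theta h_{t_1}(0)}\le\sum_y\pi(y)e^{-\theta h_0(y)},
\end{equation}
where
$$\pi(y)=\big(e^{-\theta}+2(2L+1)T^{-30}\big)1_{\{|y|\le L\}}+\E\big[e^{\theta B};\ J\ge|y|,\ \Omega_1^c\big].$$
The kernel $\pi$ does not depend on $h_0$, and its total mass is
$$(2L+1)e^{-\theta}+2(2L+1)^2T^{-30}+\E\big[(2J+1)e^{\theta B};\ \Omega_1^c\big].$$

Choose $T=7^jT_0$ so large that the middle term and $\E[2J+1;\,J>L]$ are both below $1/8$. Then choose $\theta$ so that the first term is below $1/8$. As $U_b\to0$, the last term tends to $\E[2J+1;\,J>L]$ by dominated convergence. So there is $U_b^*>0$ such that $\sum_y\pi(y)\le1/2$ for all $U_b\le U_b^*$.

Start now from $h_0\equiv0$. By the Markov property, translation invariance and (\ref{contract}), we have $\E e^{-\theta h_{it_1}(0)}\le2^{-i}$ for all integers $i\ge0$. For intermediate times, the argument for (\ref{cone}) costs at most the finite factor $\E[(2J+1)e^{\theta B}]$. Thus, with $\gamma=(\log2)/(2t_1)$ and a constant $C'$ depending on $s$ and $U$,
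$$\E\, e^{-\theta h_t(0)}\le C'e^{-2\gamma t}\qquad\text{for all }t\ge0 .$$
Take $V=\gamma/\theta$. Markov's inequality gives the first bound of Theorem \ref{moving}, and Jensen's inequality gives the second. \hfill$\square$

\section{List of Main Symbols}

\begin{center}
\begin{tabular}{lll}
$h_t(x)$ & Load & Section 1\\
$s,\ U,\ U_b$ & Selection coefficient and mutation rates & Section 1\\
$\eps,\ \beta$ & $\sqrt U$ and $s/\sqrt U$ & Section 2.1\\
$v(e)$ & Rescaled drift across the edge $e$ & Section 2.1\\
$\kappa_{a,N}$ & Weight with center $a$ and width $N$ & Section 2.1\\
$F_t=[l_t,r_t]$ & Family of a seed and its walls & Section 2.1\\
$\rho^k_t,\ \bar\rho^k_t$ & Rightmost member with load $\le k$, and its record & Section 2.1\\
$\eta_t,\ g_t(\kappa)$ & Pure class and its selective gain & Section 2.1\\
$n_t(a,N)$ & Number of boundaries within $N$ of $a$ & Section 2.1\\
$D_t$ & Integrated drift of heavy sheltered boundaries & Section 2.3\\
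$\tau(M),\ p(T)$ & Retreat time and worst-case failure probability & Section 4\\
$\Q$ & Law with decoupled walls & Section 4.1
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{DLZ14} R.~Durrett, T.~Liggett and Y.~Zhang. The contact process with fast voting. \emph{Electron. J. Probab.} 19 (2014), no.~28, 1--19.

\bibitem{EPW09} A.~Etheridge, P.~Pfaffelhuber and A.~Wakolbinger. How often does the ratchet click? Facts, heuristics, asymptotics. In \emph{Trends in Stochastic Analysis}, Cambridge University Press, 2009.

\bibitem{FE20} F.~Foutel-Rodier and A.~Etheridge. The spatial Muller's ratchet: surfing of deleterious mutations during range expansion. \emph{Theor. Popul. Biol.} 135 (2020), 19--31.

\bibitem{GSW22} A.~Gonz\'alez Casanova, C.~Smadi and A.~Wakolbinger. Quasi-equilibria and click times for a variant of Muller's ratchet. arXiv:2211.13109.

\bibitem{H78} J.~Haigh. The accumulation of deleterious genes in a population: Muller's ratchet. \emph{Theor. Popul. Biol.} 14 (1978), 251--267.

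\bibitem{LKN13} M.~O.~Lavrentovich, K.~S.~Korolev and D.~R.~Nelson. Radial Domany--Kinzel models with mutation and selection. \emph{Phys. Rev. E} 87 (2013), 012103.

\bibitem{L85} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MOP26a} J.~L.~de Oliveira Madeira, M.~Ortgiese and S.~Penington. Existence, uniqueness and moment bounds for a spatial model of Muller's ratchet. arXiv:2603.06468.

\bibitem{MOP26b} J.~L.~de Oliveira Madeira, M.~Ortgiese and S.~Penington. A functional law of large numbers for a spatial model of Muller's ratchet. arXiv:2603.06478.

\bibitem{MMR21} C.~Mueller, L.~Mytnik and L.~Ryzhik. The speed of a random front for stochastic reaction-diffusion equations with strong noise. \emph{Comm. Math. Phys.} 384 (2021), 699--732.

\bibitem{M64} H.~J.~Muller. The relation of recombination to mutational advance. \emph{Mutat. Res.} 1 (1964), 2--9.

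\bibitem{OK14} J.~Otwinowski and J.~Krug. Clonal interference and Muller's ratchet in spatial habitats. \emph{Phys. Biol.} 11 (2014), 056003.

\bibitem{PKK18} S.-C.~Park, P.~Klatt and J.~Krug. Rare beneficial mutations cannot halt Muller's ratchet in spatial populations. arXiv:1806.08613.

\end{thebibliography}

\end{document}
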